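\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Sav}{\mathrm{Sav}}

\title{Non-Clairvoyant Scheduling with Untrusted Signals:\\
Tight Deterministic and Randomized Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-clairvoyant scheduling on one machine when each job emits an
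untrusted signal claiming that an $\alpha$-fraction of it is done. Benomar,
Cosson, Lindermayr and Schl\"oter combined the best possible consistency
$1+\alpha$ with robustness $1+1/\alpha$ and asked for the right tradeoff. We prove
that the optimal deterministic robustness is exactly
$\frac12+\sqrt{5/4+1/\alpha}$, and we attain it with a smooth algorithm. We then
show that randomization changes the exponent: at consistency $1+\alpha+\lambda$,
the optimal robustness is $\Theta((\lambda+\alpha^{3/2})^{-1/3})$. The method also
applies to scheduling with predicted sizes or a predicted order. There, the
optimal randomized robustness at consistency $1+\lambda$ is
$\Theta(\lambda^{-1/3})$, whereas the best previous bounds, deterministic or
randomized, were of order $\lambda^{-1/2}$.
\end{abstract}

\section{Introduction}

A single machine has to process $n$ jobs, all present at time $0$. Preemption is
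free, and the objective is the sum of the completion times. A scheduler that knows
the job sizes $p_1,\dots,p_n$ should run the shortest job first~\cite{Smi56}. A
\emph{non-clairvoyant} scheduler discovers $p_j$ only when $j$ finishes. Sharing
the machine equally among the unfinished jobs (Round-Robin) keeps it within a
factor $2$ of the optimum, and no smaller factor is possible~\cite{MPT94}.

Untrusted advice, such as predicted sizes~\cite{PSK18} or a predicted
order~\cite{LM22}, offers a way around this bound. An algorithm is
\emph{$c$-consistent} if it is $c$-competitive when the advice is correct,
\emph{$R$-robust} if it is $R$-competitive for all advice, and \emph{smooth} if
its cost grows gradually with the error. At consistency $1+\lambda$, time sharing
gives robustness $O(1/\lambda)$~\cite{PSK18}, while deterministic algorithms need
$\Omega(\lambda^{-1/2})$~\cite{WZ20}. This gap was closed recently. Li,
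Christianson and Li~\cite{LCL26} obtained robustness
$\frac12+\sqrt{5/4+1/\lambda}$ from predicted sizes. Benomar and
Perchet~\cite{BP26} found the exact deterministic frontier, which is
$\lambda^{-1/2}+\frac16+O(\sqrt\lambda)$ for both kinds of prediction. (Both
papers report an anonymous concurrent work with robustness $O(\lambda^{-1/2})$.)
Benomar and Perchet also gave a randomized algorithm for predicted sizes with
robustness $(3\lambda)^{-1/2}+O(1)$. They left open the randomized frontier, and
whether randomization helps at all when only an order is predicted.

All of these algorithms receive their advice at time $0$. In the \emph{progress
bar} model of Benomar, Cosson, Lindermayr and Schl\"oter~\cite{BCLS25}, advice
about a job has to be earned by processing it. In the basic version, every job
emits one signal, supposedly when an $\alpha$-fraction of it is done. With
accurate signals, the optimal competitive ratio is
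$1+\alpha$~\cite{BCLS25,GKLSY25}. For untrusted signals, the main theorem
of~\cite{BCLS25} gives a $(1+\alpha)$-consistent algorithm that is
$(1+\frac1{\rho\alpha})$-robust for a parameter $\rho\in(0,1]$, and smooth when
$\rho<1$. Their deterministic lower bound is $\Omega(\alpha^{-1/2})$, and closing
the gap is their first open problem. Their second one concerns randomly timed
signals and was treated in~\cite{CLLS26}.

This leads to our question: \emph{How robust can a consistent scheduler be when
its advice is a single signal per job, and how much does randomization help?}

\subsection{Our results}

Fix a known $\alpha\in(0,1)$. Job $j$ has size $p_j>0$ and emits its signal once
it has received $s_j=\beta_jp_j$ units of processing, where $\beta_j\in[0,1]$ is
unknown. The signal suggests the size $\pi_j=s_j/\alpha$. The signals are
\emph{accurate} if $\pi_j=p_j$ for all $j$, and their error is
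\[
\eta=\sum_{j=1}^n|\pi_j-p_j|=\frac1\alpha\sum_{j=1}^n|\beta_j-\alpha|\,p_j .
\]
Consistency and robustness are worst cases over all $n$. For randomized
algorithms they refer to the expected cost on an instance fixed in advance.

\subsubsection{Deterministic algorithms}

\paragraph{Exact robustness.}
We show that the optimal robustness of a deterministic $(1+\alpha)$-consistent
algorithm is
\[
R_\alpha=\frac12+\sqrt{\frac54+\frac1\alpha}
\]
for every $\alpha\in(0,1)$ (Theorems~\ref{thm:det} and~\ref{thm:detlb}). The same
expression is the upper bound of~\cite{LCL26} for sizes predicted in advance,
where it is not optimal~\cite{BP26}. We show that signals suffice to achieve it,
and that with signals it cannot be improved.

\paragraph{Smoothness.}
Our algorithm is smooth even at robustness $R_\alpha$. For $\alpha\le1/11$, its
cost is at most $(1+\alpha)\OPT+2n\eta$. The error term in~\cite{BCLS25} is
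$\frac{2}{\rho(1-\rho)\alpha}\,n\eta\ge\frac8\alpha\,n\eta$. The error-tolerant
algorithm of~\cite{LCL26} is locally smooth at a small price in robustness.

\subsubsection{Randomized algorithms}

\paragraph{A smaller exponent.}
We give a smooth randomized algorithm that is $(1+\alpha+\lambda)$-consistent and
$O(\lambda^{-1/3})$-robust (Theorem~\ref{thm:rand}). We also prove that every
randomized algorithm with this consistency has robustness
$\Omega((\lambda+\alpha^{3/2})^{-1/3})$ (Theorem~\ref{thm:randlb}). Together with
the deterministic algorithm, this determines the randomized tradeoff up to a
constant factor, uniformly in $\alpha$ and $\lambda$.

\paragraph{Implications for scheduling with predictions.}
With predicted sizes, and even with only a predicted order, the optimal randomized
robustness at consistency $1+\lambda$ is $\Theta(\lambda^{-1/3})$
(Corollary~\ref{cor:pred}). This improves polynomially on~\cite{BP26}, gives the
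order of growth of the randomized frontier, and shows that randomization does help
with a predicted order.

\subsection{Notation and organization}

Let $e_j(t)$ be the processing that $j$ has received by time $t$ (its
\emph{elapsed time}), $C_j$ its completion time, and $m(t)$ the number of
unfinished jobs. Then $\ALG=\sum_jC_j=\int_0^\infty m(t)\,dt$. We divide the work
of an algorithm into several kinds. The \emph{cost} of a kind of work that runs at
total rate $\theta(t)$ is $\int m(t)\theta(t)\,dt$. Equivalently, it is the sum
over all $i,j\in[n]$ of the work of this kind that $j$ has received by time $C_i$.
Our algorithms never idle, so these costs add up to $\ALG$. With
$d(i,j)=e_i(C_j)$ and $P=\sum_jp_j$, every algorithm satisfies
\begin{equation}\label{eq:delay}
\ALG\ge P+\sum_{i<j}\big(d(i,j)+d(j,i)\big).
\end{equation}

For $x\in\mathbb R_{\ge0}^n$, let $N_x(u)=|\{j:x_j>u\}|$. The optimal value for
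job sizes $x$ is
\begin{equation}\label{eq:opt}
\OPT(x)=\sum_jx_j+\sum_{i<j}\min\{x_i,x_j\}
=\frac12\int_0^\infty\big(N_x(u)^2+N_x(u)\big)\,du ,
\end{equation}
and we write $\OPT=\OPT(p)$. Since $\OPT(x)$ is the minimum of
$\sum_j\sigma(j)x_j$ over all permutations $\sigma$, it is monotone and satisfies
\begin{equation}\label{eq:props}
\OPT(x)+\OPT(x')\le\OPT(x+x'),\qquad
\OPT(x)\le\OPT(x')+n\sum_j(x_j-x'_j)^+ .
\end{equation}
We often charge costs to the values $u$ in~\eqref{eq:opt}. This accounting by
layers is also central in~\cite{BP26}.

Section~\ref{sec:det} treats deterministic algorithms and Section~\ref{sec:rand}
randomized ones. The proofs are in Appendices~\ref{app:det} and~\ref{app:rand}.

\section{Deterministic scheduling with untrusted signal}\label{sec:det}

\subsection{Consistent, robust and smooth algorithm}

As in~\cite{BCLS25}, we run Round-Robin until a job signals and then favor that
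job. The difference lies in what happens when the job outlasts its estimate
$\pi_j$. Their algorithm eventually sets the job aside. Ours runs it to completion
in \emph{overtime}, during which a fixed share of the machine goes to Round-Robin,
as in the time sharing of~\cite{PSK18}.

Overtime is kept out of the algorithm's bookkeeping. Each job has a \emph{counter}
$a_j$ that records only the work it receives in the explore and commit steps, and
its signal is acted upon only when $a_j$ reaches $s_j$. Since $a_j\le e_j$, the
value $s_j$ is known by then. Jobs leave as soon as they complete, in whichever
step this happens.

\begin{algorithm}[ht]
\caption{Explore, commit, overtime (parameter $R>2$)}\label{alg:det}
$a_j\gets0$ for all $j\in[n]$\;
\While{some job is unfinished}{
\emph{Explore:} run Round-Robin, adding the work to the counters, until some
unfinished job $j$ has $a_j=s_j$. Select one such job $j$\;
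\emph{Commit:} run $j$ alone, adding the work to $a_j$, until $j$ completes or
$a_j=\pi_j$\;
\emph{Overtime:} until $j$ completes, run $j$ at rate $1-2/R$ and Round-Robin on
all unfinished jobs at rate $2/R$. The counters do not change\;
}
\end{algorithm}

\begin{theorem}\label{thm:det}
Let $\alpha\in(0,1)$ and $R\ge R_\alpha$. Algorithm~\ref{alg:det} is
$(1+\alpha)$-consistent and $R$-robust, and on every instance
\[
\ALG\le(1+\alpha)\OPT+\max\Big\{1+\alpha,\frac R{R-2}\Big\}\,n\eta .
\]
\end{theorem}

The counters allow us to treat the two kinds of work separately. Counted work
behaves as if no signal came too early, and we show that it costs at most
$R\cdot\OPT(a)$. Overtime costs at most $R$ times the optimum of its own
Round-Robin work. Superadditivity of $\OPT$ then adds the two bounds without loss.

Theorem~\ref{thm:det} contains~\cite[Theorem~2.4]{BCLS25}. Indeed,
$R=1+\frac1{\rho\alpha}$ is at least $R_\alpha$, and for this choice the
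coefficient of $n\eta$ is at most $\frac2{1-\rho}$. This is smaller than theirs by
a factor $\rho\alpha$.

\subsection{Lower bound}

\begin{theorem}\label{thm:detlb}
For every $\alpha\in(0,1)$, every deterministic $(1+\alpha)$-consistent algorithm
has robustness at least $R_\alpha$.
\end{theorem}

The adversary first withholds all signals. Consistency forces the algorithm to
process the jobs almost equally, and then to finish them almost one at a time. The
adversary ends all remaining jobs when a fraction $1/(R_\alpha+1)$ has completed.
Ending the remaining jobs at a completion time is the attack of~\cite{WZ20}, which
was applied to later completions in~\cite{LCL26,BP26}.

\section{Randomized scheduling with untrusted signal}\label{sec:rand}

\subsection{Auditing the signals}

Suppose that we aim for robustness $O(r)$ and commit to jobs of size about $u$
while $m$ jobs wait. This is safe if $m=O(r)$. It turns out to be safe also if a
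constant fraction of the waiting jobs is longer than $u/r^2$. Checking this by
running every job for time $u/r^2$ costs $m^2u/r^2$, against an optimum of order
$m^2u$. The loss in consistency is then of order $r^{-2}$. Our algorithm instead
checks \emph{one random job}, and runs all of them only if that job turns out to
be short. This saves a factor $m>r$ and reduces the loss to order $r^{-3}$.

Sampling jobs to assess advice is an established idea~\cite{IKQP23,EKMM24,BCLS25}.
For example, the combining algorithm of~\cite{BCLS25} runs a sample to completion
and pays an additive $O(n^{5/3}\max_jp_j)$. We draw one job per scale and run it
for only a small fraction of that scale, which gives multiplicative guarantees on
all instances.

\begin{algorithm}[ht]
\caption{Scheduling with audits (parameter $\lambda\in(0,1/2]$)}\label{alg:rand}
Let $r=(4/\lambda)^{1/3}$ and $y_i=2^{i+1}/r^2$ for $i\in\mathbb Z$\;
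Run Algorithm~\ref{alg:det} with $R=4$. For each $i\in\mathbb Z$, pause it at the
first moment at which some counter reaches $2^i$ and perform the following
\emph{audit $i$}, which changes no counter\;
\If{more than $2r$ jobs are unfinished}{
\emph{Probe:} draw an unfinished job $J$ uniformly at random, and run it alone
until $e_J\ge y_i$ or $J$ completes\;
\If{$J$ completed}{
\emph{Sweep:} run Round-Robin until every job has completed or received $y_i$
further units\;
}
}
\end{algorithm}

Note that $r\ge2$ and $y_i\le2^{i-1}$. An audit triggered during exploration does
nothing, because every unfinished job already has elapsed time at least $2^i$.
Hence only finitely many audits take any time.

\begin{theorem}\label{thm:rand}
Let $\alpha\in(0,1)$ and $\lambda\in(0,1/2]$. Algorithm~\ref{alg:rand} is
$(1+\alpha+\lambda)$-consistent, its robustness is at most
$4r+10\le7\lambda^{-1/3}+10$, and on every instance
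\[
\E[\ALG]\le(1+\alpha+\lambda)\OPT+5n\eta .
\]
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{thm:randlb}
Let $\alpha\in(0,1)$ and $\lambda\ge0$. Every randomized
$(1+\alpha+\lambda)$-consistent algorithm has robustness at least
$\frac1{144}(\lambda+\alpha^{3/2})^{-1/3}$.
\end{theorem}

The proof compares two instances with the same signals. In the first, the sizes
are uniform in $[1,2]$ and the signals are accurate. In the second, the shortest
job is unchanged, but for $k\ge2$ the job of rank $k$ ends $1/(nk)$ after its
signal. Testing the job of rank $k$ delays about $k$ shorter jobs. Every test that
distinguishes the instances therefore costs $\Omega(1/n)$, which is a fraction
$\Omega(n^{-3})$ of the optimum. An algorithm that makes no test is
$\Omega(n)$-competitive on the second instance.

Using Algorithm~\ref{alg:det} when $\lambda\le\alpha^{3/2}$ and
Algorithm~\ref{alg:rand} otherwise, we match this bound.

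\begin{corollary}
For $\alpha\in(0,1)$ and $\lambda\in[0,1/2]$, the optimal robustness of a
randomized $(1+\alpha+\lambda)$-consistent algorithm is
$\Theta\big((\lambda+\alpha^{3/2})^{-1/3}\big)$, with absolute constants.
\end{corollary}

Thus randomization gains at most a constant factor at consistency exactly
$1+\alpha$. At consistency $1+2\alpha$ it achieves $\Theta(\alpha^{-1/3})$.
Deterministic algorithms still need $\Omega(\alpha^{-1/2})$ there by~\cite{WZ20},
since predicted sizes can simulate signals.

\subsection{Application to non-clairvoyant scheduling with predictions}

Now suppose that there are no signals. Instead, the algorithm receives at time $0$
either predicted sizes $\hat p_j\ge0$ or a predicted order of the jobs.

\begin{corollary}\label{cor:pred}
Let $\lambda\in(0,1/2]$. In either prediction model, there is a randomized
$(1+\lambda)$-consistent algorithm with robustness at most $7\lambda^{-1/3}+10$,
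and every randomized $(1+\lambda)$-consistent algorithm has robustness at least
$\frac1{144}\lambda^{-1/3}$. With predicted sizes, the algorithm also satisfies
$\E[\ALG]\le(1+\lambda)\OPT+5n\sum_j|\hat p_j-p_j|$.
\end{corollary}

\begin{remark}\label{rem:additive}
With correct advice, the audits also cost at most $4P/r^2$. Taking $r=2$ gives an
$18$-robust algorithm whose cost on a correct order is at most $\OPT+P$. This is
$(1+o(1))\OPT$ whenever $P=o(\OPT)$. In contrast, every deterministic algorithm
with constant robustness loses a constant factor on $n$ equal jobs as
$n\to\infty$~\cite{BP26}.
\end{remark}

\section{Conclusion and open directions}

We determined the deterministic robustness at consistency $1+\alpha$ exactly, and
the randomized tradeoff up to a constant factor. The exact randomized frontier
remains open. We have not optimized our constants, and the bound of
Corollary~\ref{cor:pred} falls below the randomized bound of~\cite{BP26} only for
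very small $\lambda$, around $10^{-7}$. It would also be interesting to find the
exact deterministic frontier for signals at consistencies above $1+\alpha$, and to
extend audits to parallel machines.

\appendix

\section{Proofs of Section~\ref{sec:det}}\label{app:det}

Integrals without limits are over $u\in(0,\infty)$. Note that $R_\alpha$ is the
root larger than $2$ of
\begin{equation}\label{eq:root}
(R-2)(R+1)=\frac1\alpha-1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:det}}

\begin{lemma}\label{lem:rr}
Suppose that some kind of work is always divided equally among all unfinished
jobs, and let $h_j$ be the total amount that $j$ receives. Then this work costs
$\int N_h^2\le2\,\OPT(h)$.
\end{lemma}

\begin{proof}
By time $C_i$, job $j$ has received $\min\{h_i,h_j\}$ units of this work. The cost
is thus $\sum_{i,j}\min\{h_i,h_j\}=\int N_h^2$, and~\eqref{eq:opt} gives the
inequality.
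\end{proof}

Call the work of the explore and commit steps \emph{counted}. The \emph{level}
$\ell$ is the amount of exploration work that each unfinished job has received so
far. Exploration stops whenever the level reaches the value $s_j$ of an unfinished
job, and it does not resume before that job completes. Hence the following hold at
all times, also in Algorithm~\ref{alg:rand}.
\begin{enumerate}
\item[(I1)] Every unfinished job $j$ has $s_j\ge\ell$.
\item[(I2)] The selected job, if there is one, has $s_j=\ell$ and
$\ell\le a_j\le\ell/\alpha$. Every other unfinished job has $a_j=\ell$.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
In Algorithms~\ref{alg:det} and~\ref{alg:rand}, counted work costs at most
$(1+\alpha)\OPT(\pi)$, and overtime costs at most
$\frac R{R-2}\,n\sum_j(p_j-\pi_j)^+$.
\end{lemma}

\begin{proof}
By (I1) and (I2), we always have $a_j\le\pi_j$. While two jobs $i\ne j$ are both
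unfinished, at most one of them is selected, so
\[
a_i+a_j\le(1+1/\alpha)\,\ell\le(1+\alpha)\min\{\pi_i,\pi_j\}.
\]
The pair contributes $a_i(C_j)+a_j(C_i)$ to the cost, which is the value of
$a_i+a_j$ when the first of the two completes. Summing and using~\eqref{eq:opt}
proves the first claim.

Job $j$ enters overtime with $e_j\ge\pi_j$ and then runs at rate at least $1-2/R$.
Its overtime therefore lasts at most $\frac R{R-2}(p_j-\pi_j)^+$, and it costs at
most $n$ per unit of time.
\end{proof}

\begin{lemma}\label{lem:counted}
Let $a$ be the vector of final counters in Algorithm~\ref{alg:det}. If
$R\ge R_\alpha$, then counted work costs at most $R\cdot\OPT(a)$.
\end{lemma}

\begin{proof}
Let $x_j$ be the level at which $j$ completes. By (I2),
$x_j\le a_j\le x_j/\alpha$. For $u>0$, put
\[
S=N_x(u),\qquad S_\alpha=N_x(\alpha u),\qquad
B=\{j:x_j\le u<a_j\},\qquad b=|B| .
\]
Then $N_a(u)=S+b$ and $0\le S\le S_\alpha$. By Lemma~\ref{lem:rr}, exploration
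costs $\int S^2$.

The jobs in $B$ are those whose counter passes $u$ in a commit step. Each
$j\in B$ has $x_j\ge\alpha a_j>\alpha u$. During its commit step the level is
$x_j$, so every unfinished job is among the $S_\alpha$ jobs that complete at a
level above $\alpha u$. The jobs of $B$ selected earlier are also among these, and
they are finished. When the $q$-th job of $B$ passes $u$, there are thus at most
$S_\alpha-q+1$ unfinished jobs. Summing over $q$, the commit steps cost at most
$\int\big(bS_\alpha-b^2/2+b/2\big)$.

By~\eqref{eq:opt}, $R\cdot\OPT(a)\ge\int\big(\frac R2(S+b)^2+b/2\big)$. So the
cost of counted work minus $R\cdot\OPT(a)$ is at most
\[
\int\Big(-\frac{R-2}2S^2+b\,(S_\alpha-RS)-\frac{R+1}2b^2\Big).
\]
Using $RS\ge S$, maximizing over $b$, and then using $0\le S\le S_\alpha$, we get
\[
b\,(S_\alpha-RS)-\frac{R+1}2b^2
\le\frac{(S_\alpha-S)^2}{2(R+1)}
\le\frac{S_\alpha^2-S^2}{2(R+1)} .
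\]
Since $\int S_\alpha^2=\frac1\alpha\int S^2$, the difference is at most
\[
\frac12\Big(\frac{1/\alpha-1}{R+1}-(R-2)\Big)\int S^2 .
\]
By~\eqref{eq:root}, this is nonpositive for $R\ge R_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $h_j$ be the work that $j$ receives from the Round-Robin share of overtime.
This share is a fraction $2/R$ of overtime at every moment. By
Lemma~\ref{lem:rr}, all of overtime therefore costs at most $R\cdot\OPT(h)$. Since
$a+h\le p$, Lemma~\ref{lem:counted} and~\eqref{eq:props} give
\[
\ALG\le R\,\big(\OPT(a)+\OPT(h)\big)\le R\cdot\OPT .
\]
Moreover, Lemma~\ref{lem:smooth} and~\eqref{eq:props} give
\[
\ALG\le(1+\alpha)\OPT+(1+\alpha)\,n\sum_j(\pi_j-p_j)^+
+\frac R{R-2}\,n\sum_j(p_j-\pi_j)^+ .
\]
This is the smoothness bound, and $\eta=0$ yields consistency.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detlb}}

We may assume that the algorithm always uses the full capacity, since executing
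its decisions faster can only reduce completion times. Let $n$ be large.

\paragraph{An accurate instance with almost equal jobs.}
Run the algorithm without any signal or completion until time $T=\alpha(n-1)$.
Consider the accurate instance with $p_j=e_j(T)/\alpha+1/n$, for which $P=n$.
Since $\alpha p_j>e_j(T)$, the algorithm behaves on it in the same way until time
$T$. At that time each job has at least $(1-\alpha)p_j$ work left, so
\[
nT+(1-\alpha)\OPT\le\ALG\le(1+\alpha)\OPT .
\]
Hence $\OPT\ge n(n-1)/2$. On the other hand, \eqref{eq:opt} gives
$\OPT=\frac{n(n+1)}2-\frac12\sum_{i<j}|p_i-p_j|$. It follows that
$\sum_{i<j}|p_i-p_j|\le2n$. As the average size is $1$, we obtain
\begin{equation}\label{eq:equal}
\sum_j|p_j-1|\le\frac1n\sum_{i,j}|p_i-p_j|\le4,
\qquad\text{and also}\qquad
\ALG\le(1+\alpha)\frac{n(n+1)}2 .
\end{equation}

\paragraph{The jobs finish almost one at a time.}
Relabel the jobs so that $C_1\le\dots\le C_n$. For $k\in[n]$, let $v^k$ be the
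vector whose first $k$ entries are $1$ and whose other entries are $\alpha$. Put
\[
t_k=\sum_jv^k_j=\alpha n+(1-\alpha)k,\qquad
w_k=\sum_j\big(e_j(C_k)-v^k_j\big)^+ .
\]
We have $e_j(C_k)=p_j$ for $j\le k$, and $e_j(C_k)\ge e_j(T)=\alpha(p_j-1/n)$ for
$j>k$. By~\eqref{eq:equal}, $\sum_j(v^k_j-e_j(C_k))^+\le5$, and therefore
\begin{equation}\label{eq:Ck}
C_k=\sum_je_j(C_k)\ge t_k+w_k-5 .
\end{equation}
Since $\sum_kt_k=(1+\alpha)\frac{n(n+1)}2-\alpha n$, summing~\eqref{eq:Ck} and
using~\eqref{eq:equal} gives $\sum_kw_k\le6n$. Let $\xi=1/(R_\alpha+1)$. There is
then an integer $k\in[\xi n,\xi n+\sqrt n]$ with $w_k=O(\sqrt n)$.

\paragraph{Ending the remaining jobs.}
Define a second instance by $p'_j=p_j$ for $j\le k$ and $p'_j=e_j(C_k)+1/n$ for
$j>k$. Job $j$ signals at elapsed time $\min\{\alpha p_j,p'_j\}$. The two runs
agree before time $C_k$. By~\eqref{eq:Ck}, the cost on the second instance is at
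least
\[
\sum_{i\le k}C_i+(n-k)C_k\ge\sum_{i\le k}t_i+(n-k)t_k-5n
=\frac{n^2}2\big(2\alpha+(1-\alpha)(2\xi-\xi^2)\big)+o(n^2).
\]
By~\eqref{eq:props},
\[
\OPT(p')\le\OPT(v^k)+n(w_k+1)=\frac{n^2}2\big(\alpha+(1-\alpha)\xi^2\big)+o(n^2).
\]
As $n\to\infty$, the robustness is thus at least
\[
\frac{2\alpha+(1-\alpha)(2\xi-\xi^2)}{\alpha+(1-\alpha)\xi^2}.
\]
The numerator minus $R_\alpha$ times the denominator equals
$\frac{1-\alpha}{R_\alpha+1}-\alpha(R_\alpha-2)$, which is zero
by~\eqref{eq:root}. So the ratio equals $R_\alpha$. \qed

\section{Proofs of Section~\ref{sec:rand}}\label{app:rand}

\subsection{Proof of Theorem~\ref{thm:rand}}\label{app:ub}

Write $N=N_p$, so that $\int N=P$ and $\int N^2=2\,\OPT-P$. Let $m_i$ and $\mu_i$
be the numbers of unfinished jobs just before and just after audit $i$. Both are
$0$ if no counter ever reaches $2^i$. Audits occur in increasing order of $i$, so
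$m_i\le\mu_{i-1}\le m_{i-1}$.

\begin{lemma}\label{lem:audit}
For every $i\in\mathbb Z$, we have $\E[\mu_i\,\one(m_i>2r)]\le2N(y_i)$. In
particular, $\E[\mu_i]\le2r+2N(y_i)$.
\end{lemma}

\begin{proof}
Condition on a history up to audit $i$ with $m_i>2r$. The probed job survives only
if its size exceeds $y_i$. This has probability at most $N(y_i)/m_i$, and then
$\mu_i=m_i$. Otherwise there is a sweep, after which only jobs larger than $y_i$
remain, so $\mu_i\le N(y_i)$. The conditional expectation of $\mu_i$ is thus at
most $2N(y_i)$. If $m_i\le2r$, then $\mu_i\le2r$.
\end{proof}

\paragraph{Robustness.}
We bound each kind of work in turn.

\emph{Commit steps.} Let $u\in(2^i,2^{i+1}]$. At most $N(u)$ counters ever pass
$u$. They do so after audit $i$, when at most $\mu_i$ jobs are unfinished. The
commit steps therefore cost at most $\sum_i\int_{2^i}^{2^{i+1}}\mu_iN(u)\,du$. For
such $u$ we have $y_i\ge u/r^2$. By Lemma~\ref{lem:audit} and the Cauchy--Schwarz
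inequality, the expected cost is at most
\[
2r\int N+2\int N(u)\,N(u/r^2)\,du\le2r\int N+2r\int N^2=4r\cdot\OPT .
\]

\emph{Exploration, sweeps and overtime.} Exploration, sweeps and the Round-Robin
half of overtime are all divided equally among the unfinished jobs. By
Lemma~\ref{lem:rr}, together they cost at most $\int N^2$. The other half of
overtime costs the same as the Round-Robin half. The total is at most
$2\int N^2=4\,\OPT-2P$.

\emph{Probes.} Probe $i$ costs at most
$y_im_i\one(m_i>2r)\le y_i\mu_{i-1}\one(m_{i-1}>2r)$. By Lemma~\ref{lem:audit} and
$y_i=4(y_{i-1}-y_{i-2})$, its expected cost is at most
\[
2y_iN(y_{i-1})\le8\int_{y_{i-2}}^{y_{i-1}}N(u)\,du .
\]
All probes together cost at most $8P$ in expectation.

Altogether, $\E[\ALG]\le(4r+4)\OPT+6P\le(4r+10)\OPT$, and
$4r=4^{4/3}\lambda^{-1/3}<6.4\,\lambda^{-1/3}$.

\paragraph{Consistency and smoothness.}
When a counter reaches $2^i$, (I2) gives $\ell\ge\alpha2^i$. By (I1),
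\begin{equation}\label{eq:alive}
\text{every job that is unfinished at audit $i$ has $\pi_j\ge2^i$.}
\end{equation}
In particular, $m_i\le N_\pi(u)$ for all $u<2^i$. The probes therefore cost at
most
\begin{equation}\label{eq:probes}
\sum_iy_im_i\one(m_i>2r)\le\sum_i\frac{y_im_i^2}{2r}
=\frac1{r^3}\sum_i2^im_i^2
\le\frac2{r^3}\int N_\pi^2\le\frac4{r^3}\OPT(\pi)=\lambda\,\OPT(\pi).
\end{equation}

Sweep $i$ costs at most $m_i^2y_i$. It occurs only if the probed job has
$p_j\le y_i$, and each unfinished job is probed with probability $1/m_i$.
By~\eqref{eq:alive}, the expected cost of all sweeps is at most
\[
n\sum_j\ \sum_{i:\ p_j\le y_i,\ 2^i\le\pi_j}y_i .
\]
Recall that $y_i\le2^{i-1}$. If the inner sum is not empty, then $p_j\le\pi_j/2$,
and the sum is at most $\pi_j\le2(\pi_j-p_j)$. The sweeps thus cost at most
$2n\sum_j(\pi_j-p_j)^+$ in expectation.

We add Lemma~\ref{lem:smooth} with $R=4$ and apply~\eqref{eq:props}:
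\[
\E[\ALG]\le(1+\alpha+\lambda)\OPT(\pi)+2n\eta
\le(1+\alpha+\lambda)\OPT+5n\eta .
\]
Consistency is the case $\eta=0$. \qed

\subsection{Proof of Theorem~\ref{thm:randlb}}\label{app:lb}

Let $\delta=\lambda+\alpha^{3/2}$ and $n=\lfloor\delta^{-1/3}/8\rfloor$. If $n<2$,
the claimed bound is less than $1$ and there is nothing to prove. Otherwise,
\begin{equation}\label{eq:n}
n\ge\frac{\delta^{-1/3}}{12},\qquad\delta n^3\le\frac1{512},\qquad
\alpha n^2\le\frac1{64}.
\end{equation}

\paragraph{Two random instances.}
In instance $I$, the sizes $p_j$ are independent and uniform in $[1,2]$, and the
signals are accurate. Let $(k)$ denote the job with the $k$-th smallest size.
Instance $I'$ has the same signal positions $s_j=\alpha p_j$ and the sizes
\[
p'_{(1)}=p_{(1)},\qquad
p'_{(k)}=\alpha p_{(k)}+\frac1{nk}<p_{(k)}\quad\text{for }k\ge2 .
\]
Running the jobs of $I'$ in the order $(n),\dots,(1)$ shows that
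\begin{equation}\label{eq:optprime}
\OPT(p')\le\sum_kk\,p'_{(k)}\le3+\alpha n(n+1)\le4 .
\end{equation}

Run the algorithm on both instances with the same random bits. Let $\mathcal E$ be
the event that, on $I$, some job $(k)$ with $k\ge2$ reaches elapsed time
$p'_{(k)}$ no later than $C_{(1)}$. If $\mathcal E$ fails, the two runs agree until
time $C_{(1)}\ge1$, and no job completes earlier. In that case the cost on $I'$ is
at least $n$. It remains to show that consistency makes $\mathcal E$ fail with
constant probability.

\paragraph{Decomposing the cost on $I$.}
Write $i\prec j$ if $i$ completes before $j$ on $I$, with ties broken by index.
Let $q_{ij}=\min\{p_i,p_j\}$ and define
\[
\Inv=\sum_{i\prec j}(p_i-p_j)^+,\qquad
\Exc=\sum_{i\prec j}\big(d(j,i)-\alpha q_{ij}\big)^+,\qquad
\Sav=\sum_{i\prec j}\big(\alpha q_{ij}-d(j,i)\big)^+ .
\]
For $i\prec j$ we have $d(i,j)=p_i=q_{ij}+(p_i-p_j)^+$. Hence~\eqref{eq:delay}
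and~\eqref{eq:opt} give
\begin{equation}\label{eq:decomp}
\ALG\ge(1+\alpha)\OPT-\alpha P+\Inv+\Exc-\Sav .
\end{equation}
The term $\Sav$ is what the algorithm saves by exploring less than Round-Robin
would. The next lemma shows that inversions cancel almost all of these savings.

\begin{lemma}\label{lem:sav}
$\E[\Sav-\frac12\Inv]\le5\alpha^{3/2}n^2$.
\end{lemma}

\begin{proof}
Fix an ordered pair $(i,j)$ of distinct jobs. Let $X$ be its contribution to
$\Sav-\frac12\Inv$, which is zero unless $i\prec j$. Condition on the random bits
and on all sizes except $p_j$. Consider the hypothetical run in which $j$ never
signals or completes. Let $\alpha z$ be the elapsed time of $j$ when $i$ completes
in this run, with $z=\infty$ if $i$ never completes. Then $z$ does not depend on
$p_j$, and the real run agrees with the hypothetical one until $j$ signals.

If $p_j\le z$, then $j$ signals no later than $C_i$. So $d(j,i)\ge\alpha p_j$ and
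$X\le0$. If $p_j>z$, then $i\prec j$ and $d(j,i)=\alpha z$. In both cases,
\[
X\le\one(p_j>z)\Big(\alpha(p_i-z)^+-\frac12(p_i-p_j)^+\Big).
\]
Put $w=(p_i-\max\{z,1\})^+$. Integrating over $p_j\in[1,2]$ bounds the conditional
expectation of $X$ by $\alpha(p_i-z)^+-w^2/4$. If $z\ge1$, this equals
$\alpha w-w^2/4\le\alpha^2$. If $z<1$, it is at most $2\alpha-(p_i-1)^2/4$. Since
$p_i-1$ is uniform in $[0,1]$,
\[
\E[X]\le\alpha^2+\int_0^\infty\Big(2\alpha-\frac{u^2}4\Big)^+du
=\alpha^2+\frac{8\sqrt2}3\alpha^{3/2}\le5\alpha^{3/2}.
\]
There are fewer than $n^2$ ordered pairs.
\end{proof}

Let $\mathcal G$ be the event that
$p_{(k)}-p_{(\lfloor k/2\rfloor)}\ge\frac1{4n}$ for all $k\ge2$.

\begin{lemma}\label{lem:test}
We have $\Pb(\mathcal G)\ge2/3$. On $\mathcal E\cap\mathcal G$, we have
$\frac12\Inv+\Exc\ge\frac1{8n}$.
\end{lemma}

\begin{proof}
The spacings of uniform order statistics are exchangeable. Thus
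$p_{(k)}-p_{(\lfloor k/2\rfloor)}$ is distributed as the $g$-th smallest of $n$
uniform points in $[0,1]$, where $g=\lceil k/2\rceil$. It is less than
$\frac1{4n}$ with probability at most $\binom ng(4n)^{-g}\le4^{-g}/g!$. The value
$g=1$ arises from one $k\ge2$, and every other value from at most two. Hence
$\mathcal G$ fails with probability at most
$\frac14+2(e^{1/4}-\frac54)<\frac13$.

Now assume $\mathcal E\cap\mathcal G$. Let $j=(k)$ be the first job with $k\ge2$
to reach elapsed time $p'_{(k)}$. No job completes before that moment, so
$d(j,i)\ge\alpha p_j+\frac1{nk}$ for all $i\ne j$. Consider the
$\lfloor k/2\rfloor$ shortest jobs. If $j\prec i$ for one of them, then
$\Inv\ge\frac1{4n}$ by $\mathcal G$. Otherwise each of them contributes at least
$\frac1{nk}$ to $\Exc$, so $\Exc\ge\frac{\lfloor k/2\rfloor}{nk}\ge\frac1{3n}$.
\end{proof}

\paragraph{Conclusion.}
On $I$ we have $\OPT\le2n^2$ and $P\le2n$. Consistency, \eqref{eq:decomp} and
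Lemma~\ref{lem:sav} give
\[
\E\big[\tfrac12\Inv+\Exc\big]\le2\lambda n^2+2\alpha n+5\alpha^{3/2}n^2
\le5\delta n^2+2\alpha n .
\]
By Lemma~\ref{lem:test}, Markov's inequality and~\eqref{eq:n},
\[
\Pb(\mathcal E\cap\mathcal G)\le40\,\delta n^3+16\,\alpha n^2
\le\frac{40}{512}+\frac14<\frac13 .
\]
Hence $\Pb(\mathcal E)\le2/3$, and the expected cost on $I'$ is at least $n/3$.
The instance $I'$ is independent of the algorithm's random bits.
By~\eqref{eq:optprime}, the robustness is therefore at least
$n/12\ge\delta^{-1/3}/144$. \qed

\subsection{Proof of Corollary~\ref{cor:pred} and Remark~\ref{rem:additive}}

\paragraph{Predicted sizes.}
We use the reduction of~\cite{BCLS25}. Let $\alpha=\lambda/10$, and simulate the
signal of $j$ at elapsed time $\min\{\alpha\hat p_j,p_j\}$. Then
$\pi_j=\min\{\hat p_j,p_j/\alpha\}$, so $|\pi_j-p_j|\le|\hat p_j-p_j|$. Apply
Theorem~\ref{thm:rand} with $0.9\lambda$ in place of $\lambda$. This gives all
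three guarantees, because $4\,(4/0.9)^{1/3}<7$.

\paragraph{Predicted order.}
In Algorithm~\ref{alg:rand}, replace Algorithm~\ref{alg:det} by the following
rule: commit to the first unfinished job in the predicted order until it
completes, and add this work to its counter. The audits are unchanged.

The audits now accumulate at time $0$, like the infinitesimal probing
in~\cite{JSSW23}. The schedule is still well defined. Indeed, if
$2^{i+1}<\min_jp_j$, then no job completes before the end of audit $i$. The audits
up to $i$ thus make independent uniform draws from $[n]$ (or none, if $n\le2r$),
never sweep, and take total time at most $2y_i$. If a positive lower bound on the
sizes is known, the audits below it can be skipped, since $N(y_i)=n$ makes
Lemma~\ref{lem:audit} trivial for them.

The robustness proof in Appendix~\ref{app:ub} applies unchanged, with no
exploration and no overtime. For consistency, suppose that the order is correct.
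While the $k$-th job is committed, at most $n-k+1$ jobs are unfinished, so the
commit steps cost at most $\OPT$. When a counter reaches $2^i$, it belongs to a
job of size at least $2^i$, and no unfinished job is shorter.
Hence~\eqref{eq:alive} holds with $\pi=p$. Since $y_i<2^i$, there are no sweeps,
and by~\eqref{eq:probes} the probes cost at most $\lambda\,\OPT$.

\paragraph{Lower bound.}
Repeat the proof in Appendix~\ref{app:lb} with $\alpha=0$, giving the algorithm
the predictions $\hat p_j=p_j$ in both $I$ and $I'$. Then $\Sav=0$, so
Lemma~\ref{lem:sav} is trivial, and all other steps are unchanged. This proves the
bound for predicted sizes. It also holds for a predicted order, because predicted
sizes can be sorted.

\paragraph{The additive bound.}
With correct advice there are no sweeps. By~\eqref{eq:alive}, the probes cost at
most
\[
\sum_im_iy_i\le\frac2{r^2}\sum_j\ \sum_{i:\,2^i\le p_j}2^i\le\frac{4P}{r^2}.
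\]
For $\lambda=1/2$ we have $r=2$ and $4r+10=18$, which gives
Remark~\ref{rem:additive}. \qed

\end{document}
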